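\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={150mm,250mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hess}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
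\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Locally symmetric Weil--Petersson and Hodge metrics]{A characterization of locally symmetric Weil--Petersson and Hodge metrics by their scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weil--Petersson metrics on the moduli spaces of polarized abelian varieties and K3 surfaces are locally symmetric. We prove that, for an algebraic family of Calabi--Yau manifolds of any dimension, either the Weil--Petersson metric is locally symmetric, or its scalar curvature cannot be expressed by algebraic functions, exponentials and primitives. In particular, this metric is K\"ahler--Einstein only if it is locally symmetric. The same holds for the metrics defined by Hodge line bundles of polarized complex variations of Hodge structure of arbitrary weight over quasi-projective manifolds.
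\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
When is the Weil--Petersson metric of a moduli space of Calabi--Yau manifolds K\"ahler--Einstein? More generally, when is its scalar curvature given by a closed formula? We show that both happen only in the locally symmetric case.

Let $S$ be a connected quasi-projective manifold of dimension $n\geq 1$, with universal cover $\tS$. Let $\cV$ be a polarized complex variation of Hodge structure on $S$, with Hodge filtration $F^\bullet$. A \emph{Hodge line bundle} is a line bundle
\begin{equation}\label{eq:Lambda}
\Lambda=\bigotimes_p(\det F^p)^{\otimes a_p},\qquad a_p\in\mathbb{Z}_{\geq0}.
\end{equation}
The curvature form $\omega$ of its Hodge metric is semipositive. We assume throughout that the open set $S^\circ$ on which $\omega>0$ is not empty, and we denote by $s(\omega)$ the scalar curvature of the K\"ahler manifold $(S^\circ,\omega)$. If all the $a_p$ equal $1$, then $\omega$ is the usual Hodge metric. If $\cV$ is the primitive middle cohomology of a family of Calabi--Yau $m$-folds and $\Lambda=F^m$, then $\omega$ is the Weil--Petersson metric.

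We call a real analytic function \emph{Liouvillian} if it is obtained from the rational functions on $S$ and their complex conjugates by finitely many algebraic operations, exponentials and primitives of closed $1$-forms (see Definition~\ref{def:Liouvillian}). Constants, real algebraic functions and elementary functions are Liouvillian.

\begin{thmx}\label{main}
In the above setting, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The function $s(\omega)$ is Liouvillian near some point of $S^\circ$.
\item[(ii)] The function $s(\omega)$ is constant.
\item[(iii)] The metric $\omega$ is locally symmetric on $S^\circ$.
\item[(iv)] There are an $n$-dimensional bounded symmetric domain $\cD$, a symmetric K\"ahler form $\omega_\cD$ on it, a homomorphism $\pi_1(S)\to\Aut(\cD,\omega_\cD)$, and an equivariant holomorphic map $\varphi:\tS\to\cD$ such that $\varphi^*\omega_\cD$ is the pull-back of $\omega$.
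\end{enumerate}
In particular, these conditions hold if $\omega$ is K\"ahler--Einstein.
\end{thmx}

The weight is arbitrary, the monodromy need not be integral or discrete, and $S$ may be compact. Some global hypothesis on $S$ is needed, however. The non-symmetric homogeneous special K\"ahler manifolds of de Wit and Van Proeyen \cite{dWVP92} carry variations of weight three for which (ii) holds and (iii) fails.

The scalar curvature can be replaced by other invariants.

\begin{thmx}\label{main2}
Let $P$ be a $U(n)$-invariant real polynomial on the space of K\"ahler curvature tensors on $\bC^n$, such that the scalar curvature is bounded on the set $\{P=0\}$. If the curvature tensor $R$ of $\omega$ satisfies $P(R)=0$ on a non-empty open subset of $S^\circ$, then the conditions of Theorem~\ref{main} hold. For example, they hold if $|\Ric|$ or $|R|$ is constant.
\end{thmx}

By a \emph{Calabi--Yau family} over $S$ we mean a smooth polarized family of connected projective manifolds with trivial canonical bundle, whose Kodaira--Spencer map is injective at a general point. We call it \emph{complete} if, at a general point, the image of this map consists of all first order deformations that preserve the polarization.

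\begin{corx}\label{corx}
Let $\omega_{WP}$ be the Weil--Petersson metric of a Calabi--Yau family of $m$-folds over $S$.
\begin{enumerate}
\item[(i)] If $s(\omega_{WP})$ is Liouvillian near some point, for instance if $\omega_{WP}$ is K\"ahler--Einstein, then $\omega_{WP}$ is induced by an equivariant map $\varphi:\tS\to\cD$ to a bounded symmetric domain of dimension $n$.
\item[(ii)] If moreover the family is complete and $m\leq4$, then the image $\Gamma$ of $\pi_1(S)$ in $\Aut(\cD)$ is a lattice, and $S\to\cD/\Gamma$ has dense image.
\item[(iii)] For $m\geq3$, the Weil--Petersson scalar curvature of the moduli space of smooth hypersurfaces of degree $m+2$ in $\bP^{m+1}$ is nowhere Liouvillian.
\end{enumerate}
\end{corx}

For $m\geq5$ we make no claim about the discreteness of $\Gamma$. For the Hodge metric of a variation with discrete monodromy, the conclusion of (ii) holds in every weight (see Remark~\ref{rem:Griffiths}).

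\subsection{Some history}
Tian \cite{Tia87} identified the Weil--Petersson form, up to a constant factor, with the curvature of $F^m$. Its curvature tensor was computed by Strominger \cite{Str90} for threefolds, and in general by Wang \cite{Wan03}; see also Lu--Sun \cite{LS04}. In particular examples one can study this curvature through explicit periods or near a degeneration, as Candelas, de la Ossa, Green and Parkes did for the mirror quintic \cite{CdGP91}.

Several criteria for a period map to be locally symmetric are known. Those of Viehweg--Zuo \cite{VZ07} and Costantini--Greb--Tamborini \cite{CGT26} are numerical, and rest on the case of equality in Arakelov inequalities. Friedman and Laza \cite{FL13} proved that a closed horizontal subvariety of a period domain, which is semialgebraic and has a large stabilizer, is a Hermitian symmetric domain. For threefolds, Cecotti \cite{Cec20} used the structure of the monodromy group to argue that the Weil--Petersson metric has no local Killing field unless it is locally symmetric. This is the work closest to ours. Theorem~\ref{main} assumes neither a symmetry of the metric nor the algebraicity of the period image, but only a property of one function.

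On the side of K\"ahler geometry, Umehara \cite{Ume87} proved that Einstein complex submanifolds of a ball are totally geodesic. Chan and Mok \cite{CM22} proved total geodesy for holomorphic isometries between bounded symmetric domains which are equivariant under a lattice. There the source is symmetric by hypothesis.

We use two ideas of Calabi \cite{Cal53}: the polarization of a real analytic K\"ahler potential, and the rigidity of holomorphic isometries. Polarized identities were applied to bounded symmetric domains by Clozel--Ullmo \cite{CU03} and Mok \cite{Mok12}. The use of monodromy and of differential Galois groups to propagate algebraic relations among periods is standard in functional transcendence; see for example \cite{BCFN21}.

\subsection{Main strategy}
We outline the implication (i)$\Rightarrow$(iii) of Theorem~\ref{main}. Locally one has $\omega=-\hess\log Q(e,e)$, where $e$ is a holomorphic frame of $\Lambda$ with values in an indefinite Hermitian space $(W,Q)$.

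\smallskip\noindent\textbf{Step 1.} The Gauss equation gives $s(\omega)=-n(n+1)-|B|^2+|C|^2$. Here $B$ is a second fundamental form and $C$ is the square of the Higgs field. The two terms have opposite signs, so the constancy of $s(\omega)$ does not by itself control either of them.

\smallskip\noindent\textbf{Step 2.} Let $G$ be the complex group generated by the scalars and the semisimple part of the algebraic monodromy group. For $g\in G$, the frame $ge$ defines a new local metric $\omega_g$. We prove that, if $s(\omega)$ is Liouvillian, then all the $\omega_g$ have the same scalar curvature.

\smallskip\noindent\textbf{Step 3.} The group $G$ contains the one-parameter group that defines the Hodge grading at any given point. It rescales $B$ and fixes $C$, and this forces $B=0$. The Lie algebra of $G$ also contains the curvature operators of the Hodge bundles, and this forces them to annihilate $C$. When $s(\omega)$ is constant, Bochner's formula then shows that $\omega$ is locally symmetric.

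\smallskip\noindent\textbf{Step 4.} We rescale the variation at a point $x$. The limit has constant scalar curvature $s(\omega)(x)$, and it is locally symmetric by Step~3. This implies that $s(\omega)(x)$ is a rational number. Since $x$ is arbitrary, $s(\omega)$ is constant.

\section{Hodge line bundles and their curvature}

\subsection{Normalized variations}
Hermitian forms are linear in the first variable. We index Hodge bundles starting from the top one.

\begin{dfn}
A \emph{normalized variation} on a complex manifold consists of a flat bundle $(\cW,\nabla)$, a flat Hermitian form $Q$, and a smooth $Q$-orthogonal decomposition $\cW=\bigoplus_{k\geq0}\cW_k$, such that
\begin{itemize}
\item $(-1)^kQ$ is positive definite on $\cW_k$;
\item $F_k:=\bigoplus_{j\leq k}\cW_j$ is a holomorphic subbundle, and $\nabla F_k\subset F_{k+1}\otimes\Omega^1$;
\item $\cW_0$ has rank one.
\end{itemize}
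\end{dfn}

The line bundle \eqref{eq:Lambda}, with its Hodge metric, is the top Hodge bundle of the polarized variation $\bigotimes_p(\bigwedge^{\operatorname{rank}F^p}\cV)^{\otimes a_p}$. After relabelling the Hodge bundles and possibly changing the sign of $Q$, this variation is normalized. We may therefore assume from now on that $\Lambda=\cW_0$ for a normalized variation $\cW$.

Norms and the brackets $\langle\,,\rangle$ refer to the Hodge metric $\bigoplus_k(-1)^kQ|_{\cW_k}$. Recall the decomposition $\nabla=D+\theta+\theta^*$. Here $D$ is the direct sum of the Chern connections of the bundles $\cW_k\simeq F_k/F_{k-1}$, the Higgs field $\theta:\cW_k\to\cW_{k+1}\otimes\Omega^1$ is holomorphic, and $\theta^*$ is its adjoint. Let $\Theta$ be the curvature of $D$. For tangent vectors $v,w$ of type $(1,0)$, flatness gives
\begin{equation}\label{eq:flat}
[\theta_v,\theta_w]=0,\qquad \Theta(v,\bar w)=-[\theta_v,\theta_w^*].
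\end{equation}
We write $Z_x$ for the endomorphism of $\cW_x$ which acts by $k$ on $\cW_{k,x}$. If $e$ is a local holomorphic frame of $\cW_0$, then
\[
\omega=-\hess\log Q(e,e).
\]

\subsection{The Gauss equation}
For a K\"ahler form $\sqrt{-1}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$ in normal coordinates, our conventions are $R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}$ and $s=\sum_{i,k}R_{i\bar ik\bar k}$.

Let $W=\bigoplus W_k$ be a fibre of a normalized variation. We say that a holomorphic germ $e:(\bC^n,0)\to W$ is \emph{adapted} if
\[
e(0)\in W_0\setminus\{0\},\qquad \partial_ie(0)\in W_0\oplus W_1,\qquad \partial_i\partial_ke(0)\in W_0\oplus W_1\oplus W_2,
\]
and if the $W_1$-components $\varepsilon_i$ of the vectors $\partial_ie(0)$ are linearly independent. Let $E\subset W_1$ be their span. Define
\[
B\in\Hom(\Sym^2E,\,W_0\otimes (W_1/E)),\qquad C\in\Hom(\Sym^2E,\,W_0\otimes W_2)
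\]
by the formula
\[
B(\varepsilon_i,\varepsilon_k)+C(\varepsilon_i,\varepsilon_k)=e(0)\otimes\big(\partial_i\partial_ke(0)\bmod W_0\oplus E\big).
\]
The triple $(E,B,C)$ does not change if we change the coordinates or multiply $e$ by a holomorphic unit. If $g\in GL(W)$ preserves every $W_k$, then $ge$ is adapted, and its triple is $(gE,g\cdot B,g\cdot C)$.

The next lemma is a form of the curvature formula of \cite{Str90,Wan03}.

\begin{lem}\label{lem:Gauss}
Let $e$ be adapted. Then $-\hess\log Q(e,e)$ is positive at $0$, and $\partial_i\mapsto(e(0)\mapsto\varepsilon_i)$ is an isometry of the tangent space onto $\Hom(W_0,E)$. In a unitary frame, the curvature at $0$ is
\begin{equation}\label{eq:Gauss}
R_{i\bar jk\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}-\langle B_{ik},B_{jl}\rangle+\langle C_{ik},C_{jl}\rangle.
\end{equation}
In particular,
\begin{equation}\label{eq:scalar}
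s=-n(n+1)-|B|^2+|C|^2.
\end{equation}
\end{lem}

\begin{proof}
Choose a unit vector $e_0\in W_0$ and an orthonormal basis $f_1,\dots,f_n$ of $E$. Divide $e$ by $Q(e,e_0)$, and then take the functions $z_i=-Q(e,f_i)$ as coordinates. We obtain
\[
e=e_0+\sum_iz_if_i+u(z),\qquad u(z)=\tfrac12\sum_{i,k}u_{ik}z_iz_k+O(|z|^3),
\]
where $u$ is $Q$-orthogonal to $W_0\oplus E$. Hence
\[
-\log Q(e,e)=|z|^2+\tfrac12|z|^4-Q(u,u)+O(|z|^5).
\]
So the coordinates are normal, and $R_{i\bar jk\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}+Q(u_{ik},u_{jl})$. The components of $u_{ik}$ in $W_1$ and $W_2$ give $B_{ik}$ and $C_{ik}$. Since $Q$ is negative on $W_1$ and positive on $W_2$, the formulas follow.
\end{proof}

\begin{rem}\label{rem:bundles}
For a normalized variation, $\omega$ is positive exactly where $v\mapsto\theta_ve$ is injective. Thus $S\setminus S^\circ$ is a proper analytic subset, and $S^\circ$ is connected. Where $\omega>0$, the germ of $e$ in a flat trivialization is adapted, and the spaces $E$ form a holomorphic subbundle of $\cW_1$. Expanding $\nabla_i\nabla_ke$ gives
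\[
B(\theta_ie,\theta_ke)=e\otimes\big(D_i(\theta_ke)\bmod E\big),\qquad C(\theta_ie,\theta_ke)=e\otimes\theta_i\theta_ke.
\]
Therefore $C$ is a holomorphic section, and $B$ vanishes identically if and only if $D$ preserves $E$.
\end{rem}

\subsection{Locally symmetric metrics of finite rank}\label{sec:symmetric}
We recall some facts from \cite{Loo77,FK90}. An irreducible bounded symmetric domain $\cD_j\subset\bC^{n_j}$, in its Harish-Chandra realization, has a \emph{generic norm} $N_j(z,\bar w)$. This is a Hermitian polynomial, and $N_j(z,\bar z)$ is positive on $\cD_j$ and zero on $\partial\cD_j$. The Bergman kernel is a constant multiple of $N_j^{-\gamma_j}$, for a positive integer $\gamma_j$. Moreover, $\cD_j$ contains a totally geodesic disc through $0$ on which $N_j=1-|\zeta|^2$.

Let $\cD=\prod\cD_j\subset\bC^n$, and let $m_j$ be positive integers. Then
\begin{equation}\label{eq:model}
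\prod_jN_j(z,\bar w)^{m_j}=Q'(e'(z),e'(w)),
\end{equation}
where $Q'$ is a non-degenerate Hermitian form on a finite dimensional space $W'$, and $e':\bC^n\to W'$ is a polynomial map whose image spans $W'$. The map $[e']$ extends to an embedding of the compact dual $\check\cD$ into $\bP(W')$. We identify $\check\cD$ with its image. By \eqref{eq:model}, $\cD$ is a connected component of $\check\cD\cap\{Q'>0\}$.

The proof of the following lemma is Calabi's rank argument \cite{Cal53}.

\begin{lem}\label{lem:rank}
Let $e$ be a holomorphic germ with values in a finite dimensional Hermitian space $(W,Q)$, with $Q(e,e)>0$. Suppose that $\omega=-\hess\log Q(e,e)$ is a locally symmetric K\"ahler form. Then $\omega$ is locally holomorphically isometric to
\[
\omega_\cD=-\sum_jm_j\hess\log N_j
\]
on a bounded symmetric domain $\cD=\prod\cD_j$, where the $m_j$ are positive integers. In particular $s(\omega)=-\sum_jn_j\gamma_j/m_j$ is a rational number.
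\end{lem}

\begin{proof}
Locally, $\omega$ is a product of flat lines and irreducible Hermitian symmetric spaces. Each factor contains a totally geodesic holomorphic curve through the base point. In a suitable coordinate, $\omega$ has on this curve the potential
\[
|\zeta|^2,\qquad c\log(1+|\zeta|^2),\qquad\text{or}\qquad -m_j\log(1-|\zeta|^2),
\]
according as the factor is flat, compact, or equal to $(\cD_j,-m_j\hess\log N_j)$. Here $c$ and $m_j$ are positive real numbers. After multiplying $e$ by a holomorphic unit, we have $Q(e,e)=\psi(|\zeta|^2)$ on the curve, where $\psi(u)$ is $\exp(-u)$, $(1+u)^{-c}$ or $(1-u)^{m_j}$.

The matrix of coefficients of $\zeta^a\bar\zeta^b$ in $Q(e,e)$ has rank at most $\dim W$. Hence $\psi$ is a polynomial. So only the third case occurs, and $m_j$ is an integer. The Einstein constant of this factor is $-\gamma_j/m_j$, which gives the last assertion.
\end{proof}

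\section{Monodromy considerations}

\subsection{The monodromy Lie algebra}
Trivialize the pull-back of $\cW$ to $\tS$ as $\tS\times W$, and let $\rho:\pi_1(S)\to U(W,Q)$ be the monodromy. For an endomorphism $A$ of $W$, we denote by $A^\dagger$ its adjoint with respect to $Q$.

We use the theorem of the fixed part and the semisimplicity theorem; see \cite[Theorem 7.22]{Sch73} and, for complex variations, \cite[\S\S1.11--1.13]{Del87}.

\begin{thm}[Deligne, Schmid]\label{thm:fixed}
A polarized complex variation of Hodge structure on a quasi-projective manifold has semisimple monodromy, and the Hodge components of its global flat sections are flat.
\end{thm}

\begin{dfn}
Let $G\subset GL(W)$ be a connected algebraic subgroup with $G^\dagger=G$, and let $\kg$ be its Lie algebra. A normalized variation on a trivial flat bundle $U\times W$, polarized by $Q$, is a \emph{$G$-variation} if $\kg$ contains $Z_x$ and $\theta_v$ for all $x\in U$ and $v\in T_xU$.
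\end{dfn}

In this case $\kg$ also contains $\theta_v^*=-\theta_v^\dagger$.

Let $G_1$ be the identity component of the Zariski closure of $\rho(\pi_1(S))$ in $GL(W)$, and let $\kg_1$ be its Lie algebra. By Theorem~\ref{thm:fixed}, $G_1$ is reductive.

\begin{lem}\label{lem:monodromy}
The lines $\cW_{0,x}$, $x\in\tS$, span a normalized subvariation of $\cW$. If they span $W$, then the pull-back of $\cW$ to $\tS$ is a $G$-variation for
\[
G:=\bC^*\cdot[G_1,G_1].
\]
\end{lem}

\begin{proof}
A reductive subgroup of $GL(W)$ is the pointwise stabilizer of its invariant tensors \cite[Proposition 3.1]{Del82}. The $G_1$-invariant tensors are the flat sections of the tensor constructions on $\cW$ over a finite \'etale cover of $S$. By Theorem~\ref{thm:fixed}, they are sums of flat tensors of pure Hodge type. A flat tensor of pure type is annihilated by $\theta_v$ and $\theta_v^*$, and it is an eigenvector of $Z_x$. Therefore $\theta_v,\theta_v^*\in\kg_1$, and the group $\{t^{Z_x}\}_{t\in\bC^*}$ normalizes $G_1$.

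Since $D=\nabla-\theta-\theta^*$, the parallel transport of $D$ along a path in $\tS$ is an element of $G_1$. Hence the lines $\cW_{0,x}$ lie in a single $G_1$-orbit. Their span is invariant under the monodromy, and thus under $G_1$. So it equals the span of $G_1\cdot\cW_{0,x}$, for each $x$. This description shows that it is stable under every $Z_x$, which proves the first assertion.

Now suppose that this span is $W$, and fix $x$. A connected algebraic group of automorphisms of a torus is trivial. So the derivation $[Z_x,\cdot\,]$ of $\kg_1$ vanishes on the centre, and it is inner on the semisimple algebra $[\kg_1,\kg_1]$. Write $Z_x=Z'+Z''$, where $Z'\in[\kg_1,\kg_1]$ and $Z''$ commutes with $G_1$. Then $[Z_x,Z']=0$, so $Z'$ and $Z''$ preserve the line $\cW_{0,x}=\ker Z_x$. As $G_1\cdot\cW_{0,x}$ spans $W$, the operator $Z''$ is a scalar. Thus $Z_x\in\kg$, and $\theta_v=[Z_x,\theta_v]=[Z',\theta_v]\in\kg$.

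Finally, $\rho(\gamma)^\dagger=\rho(\gamma)^{-1}$ for all $\gamma$. Hence $G_1^\dagger=G_1$ and $G^\dagger=G$.
\end{proof}

Replacing $\cW$ by this subvariation does not change $\omega$. From now on we assume that the lines $\cW_{0,x}$ span $W$, and $G$ denotes the group of Lemma~\ref{lem:monodromy}.

\subsection{Translation of curvature invariants}
Let $\overline S$ be the complex conjugate variety of $S$. A germ of a real analytic function at $x\in S$ extends uniquely to a holomorphic germ at $(x,x)\in S\times\overline S$. Fix a transcendence basis $z_1,\dots,z_n$ of $\bC(S)$. Together with its conjugate on the second factor, it defines $2n$ commuting derivations of the field $\mathcal M$ of meromorphic germs at $(x,x)$.

\begin{dfn}\label{def:Liouvillian}
A real analytic germ at $x$ is \emph{Liouvillian} if its extension lies in the last field of a tower
\[
\bC(S\times\overline S)=K_0\subset K_1\subset\dots\subset K_r\subset\mathcal M,\qquad K_{i+1}=K_i(f_i),
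\]
in which each $f_i$ satisfies one of three conditions: it is algebraic over $K_i$, or all its first derivatives lie in $K_i$, or all its logarithmic first derivatives lie in $K_i$.
\end{dfn}

We recall two facts on Picard--Vessiot extensions $L/K$ of partial differential fields with field of constants $\bC$ \cite[Chapter VI]{Kol73}. First, $\Gal(L/K)$ is a linear algebraic group, and its closed subgroups correspond to the intermediate differential fields. Subgroups of finite index correspond to finite extensions of $K$. Normal subgroups correspond to Picard--Vessiot extensions of $K$, whose groups are the quotients. Second, let $K'\supset K$ and $L$ lie in a common differential field with constants $\bC$. Then $LK'/K'$ is a Picard--Vessiot extension, and restriction identifies $\Gal(LK'/K')$ with $\Gal(L/L\cap K')$.

Given a $G$-variation and an element $g\in G$, put
\[
\omega_g:=-\hess\log Q(ge,ge).
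\]
This form does not depend on the local frame $e$ of $\cW_0$. We say that $(g,x)$ is \emph{admissible} if $Q(ge,ge)>0$ and $\omega_g>0$ at $x$. If $I$ is a $U(n)$-invariant polynomial on K\"ahler curvature tensors, we write $I(\omega)$ for its value on the curvature of $\omega$. Let $\tS^\circ$ be the inverse image of $S^\circ$.

\begin{proposition}\label{prop:translation}
Suppose that $I(\omega)$ is Liouvillian near some point of $S^\circ$. Then
\[
I(\omega_g)(x)=I(\omega)(x)
\]
for every admissible pair $(g,x)\in G\times\tS^\circ$.
\end{proposition}

\begin{proof}
By the first fundamental theorem of invariant theory, $I$ is a linear combination of complete contractions. So in local coordinates $I(-\hess\log h)=\cR(h)$, where $\cR$ is a universal rational expression in the derivatives of $h$. It is regular where $h$ and $\det(\partial_i\partial_{\bar j}\log h)$ do not vanish, and it does not change when $h$ is multiplied by a constant.

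A flat bundle on $S$ has an algebraic structure \cite[II.5]{Del70}, and hence a meromorphic frame. On $\tS$, such a frame is a generically invertible meromorphic matrix $\Phi$ with $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$. The line subbundle $\cW_0$ then has a meromorphic section $e=\Phi c$, where $c\neq0$ is a vector of meromorphic functions on $S$.

Let $K$ be the field of all meromorphic functions on $S\times\overline{\tS}$. Let $L$ be the field of meromorphic functions on $\tS\times\overline{\tS}$ generated over $K$ by the entries of $\Phi$, taken in the first variable. The coefficients of $\Phi^{-1}d\Phi$ lie in $K$, so $L/K$ is a Picard--Vessiot extension. Its automorphisms have the form $\Phi\mapsto g\Phi$, and the matrices $g$ which occur form a Zariski closed subgroup of $GL(W)$. This subgroup contains the monodromy group. It therefore contains $[G_1,G_1]$, which is connected and perfect. Set
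\[
H_g(x,y):=Q(ge(x),e(y))\in L.
\]
The automorphism $\Phi\mapsto g\Phi$ sends $H_1$ to $H_g$, and so it sends $\cR(H_1)$ to $\cR(H_g)$.

Choose a lift to $\tS$ of the point in the hypothesis. This embeds $L$ in $\mathcal M$, and $\cR(H_1)$ becomes the holomorphic extension of $I(\omega)$. So $\cR(H_1)\in K_r$ for a tower as in Definition~\ref{def:Liouvillian}. Note that $K_0\subset K$. Consider the groups
\[
A_i:=\Gal(LK_i/KK_i),\qquad \Gal(L/K)=A_0\supset A_1\supset\dots\supset A_r.
\]
The extension $KK_{i+1}/KK_i$ is either finite, or Picard--Vessiot with commutative group. By the facts recalled above, $A_{i+1}$ either has finite index in $A_i$, or is normal in $A_i$ with commutative quotient. By induction, every $A_i$ contains $[G_1,G_1]$. As $A_r$ fixes $\cR(H_1)$, we obtain
\begin{equation}\label{eq:invariance}
\cR(H_g)=\cR(H_1)
\end{equation}
for all $g\in[G_1,G_1]$. Scalars do not affect $\cR$, so \eqref{eq:invariance} holds for all $g\in G$.

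Let $(g,x)$ be admissible. We have $g^\dagger g\in G$, and the restriction of $H_{g^\dagger g}$ to the diagonal is $Q(ge,ge)$. Hence \eqref{eq:invariance} gives $I(\omega_g)=I(\omega)$ on a dense open subset of a neighbourhood of $x$. The equality at $x$ follows by continuity.
\end{proof}

\section{Uniformization by bounded symmetric domains}

\subsection{A local criterion for symmetry}
The next proposition makes no assumption on the base. We shall apply it both to $\cW$ and to its rescaled limits.

\begin{proposition}\label{prop:local}
Consider a $G$-variation on a complex manifold $U$ of dimension $n$, with $\omega>0$. Suppose that, for every $x\in U$, the set
\[
\{\,s(\omega_g)(x)\;:\;g\in G,\ (g,x)\text{ is admissible}\,\}
\]
is bounded. Then $s(\omega)$ is plurisubharmonic. If $s(\omega)$ is constant, then $\omega$ is locally symmetric.
\end{proposition}

\begin{proof}
Fix $x\in U$. If $g\in G$ preserves the Hodge decomposition at $x$, then the germ of $ge$ at $x$ is adapted. So $(g,x)$ is admissible, and Lemma~\ref{lem:Gauss} computes $s(\omega_g)(x)$.

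\smallskip\noindent\textbf{Step 1.} Take $g=t^{Z_x}\in G$ with $t>0$. It acts by $1$, $t$ and $t^2$ on $\cW_{0,x}$, $\cW_{1,x}$ and $\cW_{2,x}$. Hence $gE=E$, $g\cdot B=t^{-1}B$ and $g\cdot C=C$. By \eqref{eq:scalar},
\[
s(\omega_g)(x)=-n(n+1)-t^{-2}|B|^2+|C|^2.
\]
This stays bounded as $t\to0$, so $B=0$ at $x$. Since $x$ is arbitrary, $D$ preserves the subbundle $E$, by Remark~\ref{rem:bundles}. Consequently the curvature $\Theta$ preserves $E$ as well.

\smallskip\noindent\textbf{Step 2.} Let $v,w\in T_xU$, and put $A=\Theta(v,\bar w)$. By \eqref{eq:flat}, $A$ lies in $\kg$. It preserves $E_x$ and every $\cW_{k,x}$. For $g=\exp(\tau A)$ with $\tau\in\bC$, formula \eqref{eq:scalar} gives
\[
s(\omega_g)(x)=-n(n+1)+|\exp(\tau A)\cdot C|^2.
\]
The entire map $\tau\mapsto\exp(\tau A)\cdot C$ is therefore bounded, and hence constant. It follows that $\Theta(v,\bar w)\cdot C=0$.

\smallskip\noindent\textbf{Step 3.} By Step 1, $D$ induces the Chern connection on $\Hom(\Sym^2E,\cW_0\otimes\cW_2)$. By Step 2, its curvature annihilates the holomorphic section $C$. Bochner's formula thus gives, for each constant vector field $v$ in a coordinate chart,
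\[
\partial_v\partial_{\bar v}\,s(\omega)=\partial_v\partial_{\bar v}|C|^2=|D_vC|^2\geq0.
\]
This is the first assertion. If $s(\omega)$ is constant, then $DC=0$. The holomorphic isometry $T_U\simeq\Hom(\cW_0,E)$ identifies the Levi-Civita connection of $\omega$ with $D$. Formula \eqref{eq:Gauss}, in which $B=0$, now shows that the curvature tensor of $\omega$ is parallel.
\end{proof}

\subsection{The rescaled limit}
Fix $x\in\tS^\circ$, coordinates $z_1,\dots,z_n$ centred at $x$, and a holomorphic frame $e$ of $\cW_0$ near $x$. In this subsection, $Z$, $F_\bullet$ and $\theta_1,\dots,\theta_n$ denote the grading, the filtration and the components of the Higgs field at the point $x$. For $w\in\bC^n$, put
\[
\widehat F_\bullet(w):=\exp\Big(\sum_iw_i\theta_i\Big)F_\bullet,\qquad \hat e(w):=\exp\Big(\sum_iw_i\theta_i\Big)e(0).
\]

\begin{lem}\label{lem:limit}
On a small polydisc $\widehat U$ around $0$, the filtrations $\widehat F_\bullet(w)$ define a $G$-variation whose form $\hat\omega$ is positive. Moreover, $t^Ze(w/t)\to\hat e(w)$ uniformly on $\widehat U$ as $t\to+\infty$.
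\end{lem}

\begin{proof}
Since $Z\in\kg$, the Lie algebra $\kg$ is the direct sum of the eigenspaces of $[Z,\cdot\,]$. Let $A\in\kg$ have positive degree. Then $A^\dagger\in\kg$ has negative degree and preserves $F_\bullet$, while $A-A^\dagger$ lies in the Lie algebra of $G\cap U(W,Q)$. Hence the orbit of $F_\bullet$ under $G\cap U(W,Q)$ is open in its orbit under $G$.

For small $w$ we can therefore write $\widehat F_\bullet(w)=k_wF_\bullet$ with $k_w\in G\cap U(W,Q)$. So $\widehat F_\bullet(w)$ is a Hodge filtration polarized by $Q$, and its grading operator $Z_w=k_wZk_w^{-1}$ lies in $\kg$. The $\theta_i$ commute, so $\theta_i\widehat F_k(w)\subset\widehat F_{k+1}(w)$. This is Griffiths transversality. The $i$-th component of the Higgs field at $w$ is the part of $\theta_i$ of degree one with respect to $Z_w$, and so it lies in $\kg$. Thus we have a $G$-variation. The vectors $\theta_ie(0)$ are linearly independent, so $\hat\omega>0$ near $0$.

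Write $e(z)=\sum_\alpha e_\alpha z^\alpha$. By transversality $e_\alpha\in F_{|\alpha|}$, and its component of degree $|\alpha|$ is $\theta^\alpha e(0)/\alpha!$. For $t\geq1$, the terms of
\[
t^Ze(w/t)=\sum_\alpha t^{Z-|\alpha|}e_\alpha w^\alpha
\]
are bounded by $|e_\alpha||w^\alpha|$, in the Hodge norm at $x$. They converge to $\theta^\alpha e(0)w^\alpha/\alpha!$. The last assertion follows by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:constant}
Suppose that $s(\omega_g)(y)=s(\omega)(y)$ for all admissible pairs $(g,y)\in G\times\tS^\circ$. Then $s(\omega)$ is constant.
\end{proposition}

\begin{proof}
Let $x\in\tS^\circ$, and consider the $G$-variation of Lemma~\ref{lem:limit}. Let $(g,w)\in G\times\widehat U$ be admissible for it. The frame $w\mapsto gt^Ze(w/t)$ defines the pull-back of $\omega_{gt^Z}$ under $w\mapsto w/t$. It converges to $g\hat e$, locally uniformly with all its derivatives. Hence $(gt^Z,w/t)$ is admissible for large $t$, and
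\[
s(\hat\omega_g)(w)=\lim_{t\to+\infty}s(\omega_{gt^Z})(w/t)=\lim_{t\to+\infty}s(\omega)(w/t)=s(\omega)(x).
\]
Proposition~\ref{prop:local} now shows that $\hat\omega$ is locally symmetric. By Lemma~\ref{lem:rank}, its scalar curvature $s(\omega)(x)$ is rational. So the continuous function $s(\omega)$ takes only rational values on the connected manifold $S^\circ$, and it is constant.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear.

Assume (i). By Proposition~\ref{prop:translation}, $s(\omega_g)(x)=s(\omega)(x)$ for all admissible pairs. By Proposition~\ref{prop:constant}, $s(\omega)$ is constant. Proposition~\ref{prop:local}, applied on $\tS^\circ$, then gives (iii).

Assume (iii). Lemma~\ref{lem:rank} gives a holomorphic isometry $\varphi$ from a small ball $U\subset\tS^\circ$ into $(\cD,\omega_\cD)$. Let $(W',Q',e')$ be as in \eqref{eq:model}. The two potentials of $\omega$ on $U$ differ by a pluriharmonic function. After multiplying $e$ by a holomorphic unit and polarizing, we get
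\[
Q(e(x),e(y))=Q'\big(e'(\varphi(x)),e'(\varphi(y))\big)\qquad(x,y\in U).
\]
By analytic continuation, $e(U)$ spans $W$ and $e'(\varphi(U))$ spans $W'$. Both forms are non-degenerate, so a linear combination of the vectors $e(x)$ vanishes if and only if the same combination of the vectors $e'(\varphi(x))$ does. Hence there is a linear isometry $W\to W'$ which sends $e$ to $e'\circ\varphi$. We use it to identify $W$ with $W'$.

The map $\varphi$ now extends to the holomorphic map
\[
\varphi:\tS\to\bP(W),\qquad x\mapsto\cW_{0,x}.
\]
Its image lies in $\check\cD$ by the identity theorem. The image is connected, is contained in $\{Q>0\}$, and meets $\cD$. By \S\ref{sec:symmetric}, it is contained in $\cD$. The identity $\varphi^*\omega_\cD=\omega$ holds on all of $\tS$ by \eqref{eq:model}.

Finally, the monodromy group preserves $Q$ and the image of $\varphi$. So it preserves the Zariski closure $\check\cD$ of this image, and the component $\cD$ of $\check\cD\cap\{Q>0\}$. It therefore acts on $(\cD,\omega_\cD)$ by holomorphic isometries, and $\varphi$ is equivariant. This proves (iv).
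\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By real analyticity, $P(\omega)=0$ on $S^\circ$. By Proposition~\ref{prop:translation}, $P(\omega_g)(x)=0$ for all admissible pairs. Hence the numbers $s(\omega_g)(x)$ are uniformly bounded. Proposition~\ref{prop:local} shows that $s(\omega)$ is a bounded plurisubharmonic function on $S^\circ$. Such a function extends across the analytic set $S\setminus S^\circ$, and then to a smooth projective compactification of $S$. It is thus constant, and Theorem~\ref{main} applies. The two examples follow from the inequalities $s^2\leq n|\Ric|^2\leq n^2|R|^2$.
\end{proof}

\section{Application to Calabi--Yau families}

\subsection{Discrete monodromy}
The following lemma uses Griffiths' properness argument \cite[\S9]{Gri70}.

\begin{lem}\label{lem:lattice}
Assume condition (iv) of Theorem~\ref{main}, and suppose that the image $\Gamma$ of $\pi_1(S)$ in $\Aut(\cD)$ is discrete. Then $\Gamma$ is a lattice, and $S\to\cD/\Gamma$ has dense image.
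\end{lem}

\begin{proof}
By Selberg's lemma, we may pass to a finite \'etale cover of $S$ and assume that $\Gamma$ is torsion free. Choose a smooth projective compactification of $S$ with simple normal crossing boundary. Let $S'$ be the complement of those boundary components around which the monodromy in $\Gamma$ is non-trivial. Since $\cD$ is bounded and convex, the map $S\to\cD/\Gamma$ extends to $S'$, by Riemann's extension theorem and the maximum principle.

By the Schwarz lemma, $\omega$ is bounded by a multiple of the Poincar\'e metric on each punctured polydisc at the boundary. Thus $\int_S\omega^n<\infty$. Moreover, let $x_k\in S$ converge to a point outside $S'$. Then there are loops through the $x_k$, with non-trivial monodromy, whose $\omega$-lengths tend to $0$. The injectivity radius of $\cD/\Gamma$ at the images of the $x_k$ therefore tends to $0$, and these images leave every compact set.

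Hence $S'\to\cD/\Gamma$ is proper. Its image is an analytic subset with non-empty interior, so it is surjective. Both assertions follow.
\end{proof}

\begin{rem}\label{rem:Griffiths}
Assume the conditions of Theorem~\ref{main}. Suppose that $\cV$ has discrete monodromy and that all the $a_p$ in \eqref{eq:Lambda} are positive. Then the group $\Gamma$ constructed in the proof of Theorem~\ref{main} is discrete, so Lemma~\ref{lem:lattice} applies. Indeed, let $\gamma_k\in\pi_1(S)$ have images in $\Aut(\cD)$ which tend to the identity, and fix $x\in\tS$. Then $\gamma_k\Lambda_x\to\Lambda_x$. The map $F^\bullet\mapsto\Lambda$ is an embedding of the flag variety, so $\gamma_kF^\bullet_x\to F^\bullet_x$. The isometry group of the polarization acts properly on the period domain. Hence the $\gamma_k$ have only finitely many distinct images in the monodromy group.
\end{rem}

\subsection{Proof of Corollary~\ref{corx}}

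\begin{proof}
Let $\cV$ be the primitive cohomology of degree $m$ of the family, and let $\Lambda=F^m$. By \cite{Tia87}, $\omega_{WP}$ is a positive constant multiple of $\omega$. So (i) follows from Theorem~\ref{main}. The proof of that theorem also shows that the Zariski closure of the set of lines $F^m_x$, $x\in\tS$, is the $n$-dimensional manifold $\check\cD$.

Let us prove (ii). Choose a point $x\in\tS$ at which the family is complete. Contraction with a holomorphic volume form identifies the polarized first order deformations with $H^{m-1,1}_{\rm prim}$. Hence $\bP(F_x^{m-1})$ is the embedded tangent space of $\check\cD$ at $\varphi(x)=F^m_x$.

Let $\gamma_k\in\pi_1(S)$ have images in $\Aut(\cD)$ which tend to the identity. Then $\gamma_k\varphi(x)\to\varphi(x)$, and the tangent spaces of $\check\cD$ at these points converge too. So $\gamma_kF_x^m\to F_x^m$ and $\gamma_kF_x^{m-1}\to F_x^{m-1}$. For the intersection form we have $F^p=(F^{m+1-p})^\perp$. When $m\leq4$, it follows that $\gamma_kF_x^\bullet\to F_x^\bullet$. The monodromy of $\cV$ is integral, hence discrete. As in Remark~\ref{rem:Griffiths}, we conclude that $\Gamma$ is discrete. Lemma~\ref{lem:lattice} gives (ii).

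For (iii), let $b$ be the rank of the primitive cohomology and let $n=h^{m-1,1}_{\rm prim}\geq1$. Since $m\geq3$, we have $b\geq2n+2$. Let $S$ be the complement of the discriminant in a general $n$-dimensional linear system of hypersurfaces of degree $m+2$. This is a complete family, and it maps dominantly and generically finitely to the moduli space. By the Zariski--Lefschetz theorem, it has the same monodromy group as the universal family. By \cite{Bea86}, the Zariski closure of this group contains $Sp(b,\bC)$ if $m$ is odd, and $SO(b,\bC)$ if $m$ is even.

Every orbit of either group in $\bP^{b-1}$ has dimension at least $b-2\geq2n$. So the monodromy group cannot preserve an $n$-dimensional subvariety $\check\cD$. By (i), the scalar curvature is not Liouvillian near any point of $S^\circ$. If it were Liouvillian on an open subset of the moduli space, its pull-back would be Liouvillian near a point of $S^\circ$ at which the moduli map is \'etale. This proves (iii).
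\end{proof}

\end{document}
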